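\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\C{{\mathcal C}}
\def\G{{\mathcal G}}
\renewcommand{\S}{{\mathcal S}}
\def\rP{{\bar P}}
\def\rH{{\bar H}}
\def\rT{{\bar T}}
\def\one{{\mathbf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of Resource Pooling and Maximal Throughput\\ for Parallel Service Systems under FCFS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the resource pooling and throughput optimality theorems of Nov, Weiss and Zhang for parallel service systems under first come first served (FCFS). On a tree, and on the bottleneck arcs of the static planning linear program, service rates factor into a server speed and a customer work requirement. For such rates FCFS follows a Max-Weight rule up to a vanishing error. One inequality then gives convergence to a unique piecewise linear path, and the theorems are read off from its last piece. We also correct two points in the original decomposition theorem.
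\end{abstract}

\section{Introduction}

In a parallel service system, servers $\S=\{1,\ldots,J\}$ share a stream of customers of types $\C=\{1,\ldots,I\}$. A bipartite graph $\G$ specifies which server may serve which type, and the service rate $\mu_{ji}$ depends on both. Under FCFS a free server takes the oldest compatible customer, however slowly it serves that type, so capacity may be lost.

Nov, Weiss and Zhang \cite{nwz16} showed that deleting arcs recovers this capacity. Their main result, Theorem 12 of \cite{nwz16}, says that FCFS on the tree selected by a static planning linear program (LP) pools the servers and is throughput optimal, and that otherwise the system decomposes into blocks of increasing speed. It rests on their Theorem 10, which characterizes resource pooling on trees. Their Theorems 6 and 8 characterize pooling for server dependent (SD) and customer dependent (CD) rates. Our goal is to derive all four from one short argument.

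Stability in the SD and CD cases goes back to Foss and Chernova \cite{fc}, who also showed that for general rates it depends on more than the means. Adan and Weiss \cite{aw} analyzed pooling in the Markovian SD case, and Talreja and Whitt \cite{tw} computed matching rates on trees. The LP, and the use of its dual prices on basic activities, come from Harrison and L\'opez \cite{hl}. The journal version \cite{nwz22} of \cite{nwz16} also treats rates of product form and obtains a unique fluid model for them, so we claim no novelty for those statements. Only the abstract of \cite{nwz22} was available to us; theorem numbers and comparisons of proofs refer to \cite{nwz16}.

The proof in \cite{nwz16} extracts subsequential limits of the server positions, shows that they are Lipschitz, and derives equations for each ordered partition of the servers. It then gives three separate pooling arguments, of which the one for trees compares three linear programs. {\it Can one avoid following the servers as they merge and split?} One can, by recording for each customer type how far its service lags behind the arrivals. The proof then has three steps:
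\begin{itemize}
\item For product form rates, the vector of lags nearly follows a Max-Weight rule, and hence converges to a path with finitely many linear pieces.
\item On the last piece, the types with the largest lag get all the time of their servers. This gives the conditions for stability, pooling and weak pooling together.
\item Trees, and the bottleneck arcs of the LP, have product form rates.
\end{itemize}
No subsequences, ordered partitions or analysis of LP bases are needed. Beyond the law of large numbers, the only outside result used is LP duality with strict complementarity.

The tools of the first step are borrowed. Max-Weight is due to Tassiulas and Ephremides \cite{te}, and Mandelbaum and Stolyar \cite{ms} studied rules of this kind for parallel servers. Sharifnassab, Tsitsiklis and Golestani \cite{stg1,stg2} treat Max-Weight fluid models as polyhedral subgradient flows and use this to prove convergence to them. The least norm velocity and the contraction inequality for such flows are classical \cite{brezis}. We prove the little that we need of this theory. Our contribution is the reduction of FCFS to it and the resulting proof. Looking at the extreme group, as in the second step, is the idea of \cite{aw,nwz16}; here it is needed on a single ray only.

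Section \ref{sec.model} describes the model and Section \ref{sec.fluid} finds its fluid limit. Section \ref{sec.pooling} treats stability and pooling, Section \ref{sec.tree} treats trees, and Section \ref{sec.optimal} proves the throughput theorem. Remark \ref{rem.correction} there explains the two corrections.

\section{The stochastic model}
\label{sec.model}

We write $\C(j)$ for the types compatible with server $j$, and $\S(i)$, $\S(C)$ for the servers compatible with type $i$, or with some type in $C$. The graph has no isolated nodes. A set used as a subscript denotes a sum, as in $\alpha_C=\sum_{i\in C}\alpha_i$.

Customers are numbered by the integers in order of arrival, and $A(t)$ is the number of the last one to arrive by time $t$, with $A(0)=0$. Among customers $k+1,\ldots,\ell$ there are $N_i(\ell)-N_i(k)$ of type $i$, where $N_i(0)=0$. Server $j$ spends time $T_{ji}(t)$ on type $i$ during $[0,t]$, and thereby completes $X_{ji}(T_{ji}(t))$ services. An arriving customer goes to an idle compatible server if there is one; the choice among such servers will not matter. All processes are right continuous.

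The {\em position} $P_j(t)$ of server $j$ is the number of the customer it is serving, or $A(t)$ if it is idle. (The convention of \cite{nwz16} for idle servers differs from this by at most $J$.) The {\em head} of type $i$ is
\[
H_i(t)=\max_{j\in\S(i)}P_j(t).
\]
As in \cite{nwz16}, the initial positions determine the initial queue, through the case $t=0$ of
\begin{equation}
\label{eqn.waiting}
\mbox{a type $i$ customer is waiting at time $t$}\iff\mbox{its number lies in $(H_i(t),A(t)]$.}
\end{equation}
FCFS preserves (\ref{eqn.waiting}), since servers move only forward and never pass a waiting compatible customer.

Consider a sequence of systems indexed by $n$, and write $\bar z^n(t)=z^n(nt)/n$. We assume that $\rP^n_j(0)\to\rP_j(0)\le0$ and that, uniformly on compact sets (u.o.c.),
\begin{equation}
\label{eqn.lln}
\bar A^n(t)\to\lambda t,\qquad N_i(\lfloor nx\rfloor)/n\to\alpha_i x\quad(x\in\mathbb R),\qquad \bar X^n_{ji}(t)\to\mu_{ji}t,
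\end{equation}
with positive constants $\lambda,\alpha_i,\mu_{ji}$. This holds almost surely in the setting of \cite{nwz16}: renewal arrivals and services with finite means, i.i.d.\ types, and initial residual times that are $o(n)$. We fix a sample path on which it holds, so everything below is deterministic. The identity $\alpha_\C=1$ is used only for matching rates. The other results therefore apply to a subsystem as well, with the same $\lambda$, $\alpha_i$ and numbering of customers.

An {\em allocation} is a vector $\eta=(\eta_{ji})\ge0$ on the arcs of $\G$ with $\sum_i\eta_{ji}\le1$ for each $j$. It has {\em no idle time} if all these sums equal 1. Its {\em solution graph} consists of all the nodes and of the arcs with $\eta_{ji}>0$. It gives type $i$ the {\em speed}
\[
v_i(\eta)=\frac1{\alpha_i}\sum_{j\in\S(i)}\mu_{ji}\eta_{ji}.
\]

\section{Fluid limits}
\label{sec.fluid}

We define the {\em lag} of type $i$ in the $n$th system by
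\begin{equation}
\label{eqn.lag}
q^n_i(t)=\lambda t-\rH^n_i(0)-\frac1{\alpha_i}\sum_{j\in\S(i)}\mu_{ji}\rT^n_{ji}(t).
\end{equation}
The lags are Lipschitz uniformly in $n$, and $\dot q^n(t)=\lambda\one-v(\eta)$, where $\eta$ is the 0--1 allocation in force at time $nt$. Dots denote right derivatives. The first lemma says that, up to $o(1)$, each server works on a compatible type of largest lag.

\begin{lemma}
\label{lem.rule}
Fix $\tau>0$. There are $\delta_n\to0$ such that the following hold, with errors uniform in $t$.

{\rm(i)} For $0\le t\le\tau$ we have $\lambda t-\rH^n_i(t)=q^n_i(t)+o(1)$.

{\rm(ii)} For $\delta_n\le t\le\tau$ we have $\lambda t-\rP^n_j(t)=\max_{k\in\C(j)}q^n_k(t)+o(1)$. This quantity is $q^n_i(t)+o(1)$ if server $j$ is serving type $i$ at time $nt$, and is $o(1)$ if it is idle.
\end{lemma}
\begin{proof}
(i) By (\ref{eqn.waiting}), the type $i$ customers who enter service during $(0,nt]$ are those with numbers in $(H^n_i(0),H^n_i(nt)]$. Their count differs by at most $J$ from the count of type $i$ completions. All positions are $O(n)$, so (\ref{eqn.lln}) gives
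$\alpha_i\big(\rH^n_i(t)-\rH^n_i(0)\big)=\sum_j\mu_{ji}\rT^n_{ji}(t)+o(1)$.

(ii) If $j$ is idle then $P^n_j=H^n_k=A^n$ for all $k\in\C(j)$, and (i) gives the claim.

The count $X^n_{ji}$ is constant during a service. Hence by (\ref{eqn.lln}) there are $\delta_n\to0$ such that every service occupies less than $n\delta_n$ of the interval $[0,n\tau]$. So if $j$ is serving type $i$ at time $nt\ge n\delta_n$, this service began at a time $ns>0$ with $t-s<\delta_n$. Before time $ns$ the customer was waiting or had not arrived, so
\[
\rH^n_i(s-)\le\rP^n_j(t)\le\min_{k\in\C(j)}\rH^n_k(t)\le\rH^n_i(t).
\]
The two ends differ by $o(1)$, by (i) and the Lipschitz property of $q^n$. Now apply (i) again.
\end{proof}

Next we construct the limiting path. For a polytope $K$ in a Euclidean space, let $F(x)$ be the face of $K$ on which $\ip{x}{\cdot}$ is smallest.

\begin{lemma}
\label{lem.path}
From every point $x(0)$ there is a continuous path $x(t)$, $t\ge0$, with finitely many linear pieces, such that $\dot x(t)\in F(x(t))$ for all $t$. Its last piece begins by time $\kappa\|x(0)\|$, where $\kappa$ depends only on $K$.
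\end{lemma}
\begin{proof}
Let $u(x)$ be the point of $F(x)$ nearest to the origin. It takes finitely many values. The point $u=u(x)$ minimizes $\ip{u}{\cdot}$ over $F(x)$, and $F(x+su)\subseteq F(x)$ for small $s>0$. Hence $u\in F(x+su)$ for small $s>0$. Move from $x$ with velocity $u$ as long as this inclusion holds. If we are stopped at $x'$, then $u\in F(x')$ by continuity, and $u\ne u(x')$ since otherwise we could go on. Thus $\|u(x')\|<\|u\|$. Repeating from $x'$, we reach an infinite piece after finitely many steps.

The velocity $u^*$ of that piece lies in $F(x+su^*)$ for all $s$. Letting $s\to\infty$ gives $\ip{u^*}{u-u^*}\ge0$ for all $u\in K$. The continuous function $g(t)=\ip{x(t)}{u^*}-\min_{u\in K}\ip{x(t)}{u}$ is nonnegative, and $g(0)\le\|x(0)\|\operatorname{diam}K$. On an earlier piece, with velocity $u\neq u^*$, we have $\dot g=\ip{u}{u^*-u}\le-\|u-u^*\|^2$. There are finitely many possible velocities, so the time bound follows.
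\end{proof}

The rates are of {\em product form} if $\mu_{ji}=\beta_j/w_i$ on every arc, for some positive $\beta_j,w_i$. In that case we put
\[
a_i=\alpha_iw_i,\qquad \ip{x}{y}=\sum_i a_ix_iy_i,\qquad K=\{\lambda\one-v(\eta):\eta\mbox{ an allocation}\}.
\]
The point of this inner product is the identity
\begin{equation}
\label{eqn.weight}
\ip{x}{v(\eta)}=\sum_j\beta_j\sum_{i\in\C(j)}\eta_{ji}x_i .
\end{equation}
Give the value $x_i$ to serving type $i$, and the value 0 to idling. By (\ref{eqn.weight}), {\it $\lambda\one-v(\eta)$ lies in $F(x)$ if and only if, under $\eta$, every server uses only its options of largest value.}

\begin{theorem}
\label{thm.limit}
Let the rates be of product form, and let $q$ be the path of Lemma {\rm\ref{lem.path}} starting from $q_i(0)=-\max_{j\in\S(i)}\rP_j(0)$. Then $q^n\to q\ge0$ u.o.c. Moreover $\rP^n_j\to\rP_j$ u.o.c.\ on $(0,\infty)$, where
\begin{equation}
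\label{eqn.positions}
\lambda t-\rP_j(t)=\max_{i\in\C(j)}q_i(t),\qquad q_i(t)=\min_{j\in\S(i)}\big(\lambda t-\rP_j(t)\big).
\end{equation}
\end{theorem}
\begin{proof}
Fix $\tau$ and take $x=q^n(t)$ in (\ref{eqn.weight}). By Lemma \ref{lem.rule}(ii) and $P^n_j\le A^n$, every server uses an option whose value is within $o(1)$ of the largest. So there are $\varepsilon_n\to0$ with $\ip{q^n}{\dot q^n-u}\le\varepsilon_n$ on $[\delta_n,\tau]$, for all $u\in K$. Also $\ip{q}{\dot q-u}\le0$ for all $u\in K$. Both $\dot q$ and $\dot q^n$ lie in $K$, and therefore
\[
\frac12\,\frac{d}{dt}\|q^n-q\|^2=\ip{q^n}{\dot q^n-\dot q}+\ip{q}{\dot q-\dot q^n}\le\varepsilon_n\qquad\mbox{on }[\delta_n,\tau].
\]
As $q^n-q\to0$ uniformly on $[0,\delta_n]$, the same holds on $[0,\tau]$. The remaining claims follow from Lemma \ref{lem.rule}, the definition of $H_i$, and $H_i\le A$.
\end{proof}

By (\ref{eqn.positions}), all servers share a position exactly when all lags are equal, and this position is $\lambda t$ exactly when $q=0$.

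\section{Stability and resource pooling}
\label{sec.pooling}

We use the notions of \cite{nwz16}.

\begin{definition}
The fluid model is {\em stable} if from every initial condition $\rP_j(t)=\lambda t$ for all $j$, after some time $t_0$. It has {\em complete resource pooling} if for every $\lambda$ and every initial condition the $\rP_j(t)$ coincide after some time $t_0$. It has {\em complete weak resource pooling} if the same is true of their derivatives.
\end{definition}

Below one can always take $t_0=\kappa\|q(0)\|$, which is uniform over bounded sets of initial conditions. For product form rates and nonempty $C\subseteq\C$, let
\[
\rho(C)=\frac{\beta_{\S(C)}}{a_C},\qquad \mu=\rho(\C),\qquad \rho_*=\min_C\rho(C).
\]

\begin{theorem}
\label{thm.pooling}
Let the rates be of product form.

{\rm(i)} The fluid model is stable if and only if $\lambda<\rho_*$.

{\rm(ii)} If $\rho_*=\mu$, there is complete weak resource pooling, with final speed $\min(\lambda,\mu)$.

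{\rm(iii)} There is complete resource pooling if and only if $\rho(C)>\mu$ for all $C\ne\emptyset,\C$.

{\rm(iv)} If $\rho_*<\mu$, there is no time interval on which all servers share a position below $\lambda t$.
\end{theorem}
\begin{proof}
For every allocation and every $C$,
\begin{equation}
\label{eqn.cut}
\sum_{i\in C}a_iv_i(\eta)=\sum_{j\in\S(C)}\beta_j\sum_{i\in C\cap\C(j)}\eta_{ji}\le a_C\,\rho(C),
\end{equation}
with equality if and only if the servers of $\S(C)$ spend all their time on $C$. In particular $\min_iv_i(\eta)\le\rho_*$.

Write $\dot q=\lambda\one-v(\eta)$ on the last piece of $q$. Either $q$ vanishes on this piece, or for all large $t$ the largest lag is positive and is attained on a fixed set $C_0$. In the second case the types of $C_0$ share the smallest speed, and the servers of $\S(C_0)$ spend all their time on them. So (\ref{eqn.cut}) is an equality for $C_0$. Since $q$ stays nonnegative, no speed exceeds $\lambda$. Hence in the second case
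\begin{equation}
\label{eqn.last}
\min_iv_i(\eta)=\rho(C_0)=\rho_*\le\lambda .
\end{equation}

(i) If $\lambda<\rho_*$ then (\ref{eqn.last}) is impossible, so $q$ vanishes on the last piece. If $\lambda\ge\rho(C)$ for some $C$, then by (\ref{eqn.cut}) the sum $\sum_{i\in C}a_iq_i$ never decreases.

(ii) In the first case all speeds equal $\lambda$, and $\lambda\le\rho_*=\mu$. In the second case all speeds are at least $\mu$, while by (\ref{eqn.cut}) their weighted average is at most $\mu$. So they all equal $\mu\le\lambda$. Now use (\ref{eqn.positions}).

(iii) Under the strict inequalities, (\ref{eqn.last}) forces $C_0=\C$. So in both cases the lags are equal for large $t$, and by linearity on the whole last piece.

Conversely, let $\rho(C)\le\mu$ for some $C\ne\emptyset,\C$. Then $\S(C)\ne\S$. Start the servers of $\S(C)$ at $-1$ and the others at 0, and let $\lambda$ exceed every possible speed. All lags are positive for $t>0$, so no server idles. The $a$-weighted average of the lags over $\C$ starts below 1 and grows at rate $\lambda-\mu$. Their average over $C$ starts at 1 and grows at rate at least $\lambda-\rho(C)\ge\lambda-\mu$. The lags are therefore never equal.

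(iv) On such an interval the lags are equal and positive. So no server idles and all speeds are equal. By (\ref{eqn.cut}) for $\C$ they equal $\mu$, whence $\mu\le\rho_*$.
\end{proof}

The SD case is $w_i=1$, and the condition in (iii) reads $\beta_{\S(C)}/\beta_\S>\alpha_C$. The CD case is $\beta_j=1$, with $w_i$ the mean service time, and the condition reads $|\S(C)|/J>a_C/a_\C$. Thus Theorem \ref{thm.pooling} contains Theorems 6 and 8 of \cite{nwz16}. (The pooled position $\min(\mu t,\lambda t)$ stated in Theorem 6 there needs an additive constant when $\lambda\ge\mu$, to account for the initial backlog.)

\begin{corollary}
\label{cor.balanced}
Let the rates be of product form, and let some allocation with no idle time give all types the same speed $m$. Then $m=\mu=\rho_*$. Hence there is complete weak resource pooling, and stability for $\lambda<m$. If the solution graph of the allocation is connected, there is complete resource pooling.
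\end{corollary}
\begin{proof}
By (\ref{eqn.cut}), $\rho(C)\ge m$, with equality exactly when no arc of the solution graph leaves $C\cup\S(C)$. This happens for $C=\C$, and for no other nonempty $C$ if that graph is connected.
\end{proof}

\section{Tree compatibility graphs and matching rates}
\label{sec.tree}

\begin{lemma}
\label{lem.tree}
Let $\G$ be a tree.

{\rm(i)} Any positive rates on $\G$ are of product form.

{\rm(ii)} If $b_\S=d_\C$, exactly one real vector $(f_{ji})$ on the arcs has sum $b_j$ at each server $j$ and sum $d_i$ at each type $i$. It is $f_{ji}=b_{S'}-d_{C'}$, where $(S',C')$ is the component containing $j$ after the arc $(j,i)$ is deleted.
\end{lemma}
\begin{proof}
(i) Put $\beta_1=1$ and move outward from server 1. Each arc determines the factor at one new node.

(ii) A leaf determines the value on its arc. Remove the leaf, subtract this value from the sum required at its neighbor, and use induction. For the formula, add the equations of $S'$ and subtract those of $C'$.
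\end{proof}

The lemma applies to a forest component by component. Now consider the following equations, in the unknowns $\eta$ and $\mu$:
\begin{equation}
\label{eqn.balance}
\sum_{i\in\C(j)}\eta_{ji}=1\quad(j\in\S),\qquad\qquad v_i(\eta)=\mu\quad(i\in\C).
\end{equation}
The {\em matching rate} $r_{ji}$ is the limiting fraction of all services that are given by server $j$ to type $i$. The next result is Theorem 10 of \cite{nwz16}.

\begin{theorem}
\label{thm.tree}
Let $\G$ be a tree.

{\rm(i)} The fluid trajectories are unique, and are continuous and piecewise linear for $t>0$. On each linear piece of $q$, every server with $\rP_j(t)<\lambda t$ has uniquely determined constant allocation rates $\dot\rT_{ji}$.

{\rm(ii)} Equations {\rm(\ref{eqn.balance})} have a unique solution. There is complete resource pooling if and only if it is positive, and complete weak resource pooling if it is nonnegative.

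{\rm(iii)} While all servers share a position below $\lambda t$, they move at speed $\mu$, and $r_{ji}=\mu_{ji}\eta_{ji}/\mu$.
\end{theorem}

The fluid equations that \cite{nwz16} writes for a connected group of servers moving together are (\ref{eqn.balance}) for a subtree, so by (ii) they too have a unique solution.

\begin{proof}
(i) Theorem \ref{thm.limit} applies by Lemma \ref{lem.tree}(i), and gives the first claim. Let $[s,t]$ lie in the interior of a linear piece. There each lag is either zero throughout or positive throughout. Let $C^+$ be the set of types with positive lag, so that $\S(C^+)$ is the set of servers with $\rP_j<\lambda t$. By Lemma \ref{lem.rule}(ii), for large $n$ these servers spend all of $[ns,nt]$ on $C^+$. The numbers
\[
f_{ji}=\beta_j\big(\rT^n_{ji}(t)-\rT^n_{ji}(s)\big)/(t-s),\qquad j\in\S(C^+),\ i\in C^+,
\]
thus have sum $\beta_j$ at $j$ and, by (\ref{eqn.lag}), sum $a_i(\lambda-\dot q_i)+o(1)$ at $i$. By Lemma \ref{lem.tree}(ii) they converge to limits that do not depend on $s$ and $t$.

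(ii) The equations say that $f_{ji}=\beta_j\eta_{ji}$ has sums $\beta_j$ and $\mu a_i$. This forces $\mu=\rho(\C)$, and the unique solution is
\[
\beta_j\eta_{ji}=\beta_{S'}-\mu a_{C'} .
\]
If it is nonnegative or positive, apply Corollary \ref{cor.balanced}. Conversely, assume complete resource pooling. If $C'$ is empty the right side is positive. Otherwise $C'\ne\C$ and $\S(C')\subseteq S'$, so the right side is at least $a_{C'}(\rho(C')-\mu)$, which is positive by Theorem \ref{thm.pooling}(iii).

(iii) The lags are equal and positive, so the rates found in (i) solve (\ref{eqn.balance}). Server $j$ completes type $i$ services at rate $\mu_{ji}\eta_{ji}$, and these rates add up to $\mu\alpha_\C=\mu$.
\end{proof}

\section{Maximal throughput}
\label{sec.optimal}

Now let the graph and the rates be arbitrary. The static planning problem is
\begin{equation}
\label{eqn.LP}
\max\ \mu\qquad\mbox{s.t.}\quad \eta\mbox{ is an allocation},\qquad v_i(\eta)\ge\mu\quad(i\in\C).
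\end{equation}
Let $\mu^*>0$ be its value, and call $v_i(\eta)-\mu$ the {\em slack} of type $i$.

No policy is stable for $\lambda>\mu^*$ (cf.\ \cite{dl}). Indeed, under any policy $\rT^n(t)/t$ is an allocation, so it gives some type $i$ a speed of at most $\mu^*$. By (\ref{eqn.lln}), the scaled number of such customers present at time $t$ is at least $\alpha_i(\lambda-\mu^*)t-o(1)$. A policy whose fluid model is stable for all $\lambda<\mu^*$ is therefore called {\em throughput optimal}.

The next result is Theorem 12 of \cite{nwz16}. Parts (i) and (ii) are unchanged, and cover the nondegenerate and degenerate basic solutions considered there. Parts (iii) and (iv) include the corrections of Remark \ref{rem.correction}.

\begin{theorem}
\label{thm.optimal}
{\rm(i)} Suppose an optimal solution of {\rm(\ref{eqn.LP})} has no idle time and no slack, and its solution graph is a tree. Then FCFS on this graph has complete resource pooling at rate $\mu^*$ and is throughput optimal.

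{\rm(ii)} If the solution graph is only a forest, the same holds with complete weak resource pooling.

{\rm(iii)} Let $C_1$ be the set of types that have zero slack in every optimal solution, and let $S_1=\S(C_1)$. Then $C_1\ne\emptyset$, and no optimal solution graph connects $(S_1,C_1)$ to the other nodes. The LP of the subsystem $(S_1,C_1)$ has value $\mu_1=\mu^*$, and has an optimal solution as in {\rm(i)} or {\rm(ii)}. On the solution graph of any of its optimal solutions, FCFS is throughput optimal for $C_1$, with complete weak resource pooling at rate $\mu_1$ and complete resource pooling in each connected component.

{\rm(iv)} If $C_1\ne\C$, the LP of $(\S\setminus S_1,\C\setminus C_1)$ has value $\mu_2>\mu_1$. Repeating {\rm(iii)} gives a unique decomposition $(S_1,C_1),\ldots,(S_L,C_L)$ with rates $\mu_1<\cdots<\mu_L$. The rate $\mu_\ell$ is the largest speed that can be given to all of $C_\ell$ while the earlier blocks keep their rates. FCFS on the union of the forests of the blocks achieves all these rates and is throughput optimal.
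\end{theorem}
\begin{proof}
(i), (ii) By Lemma \ref{lem.tree}(i) the rates on the solution graph are of product form. Apply Corollary \ref{cor.balanced} to this graph, with $m=\mu^*$.

(iii) The dual of (\ref{eqn.LP}) is
\[
\min\ y_\S\qquad\mbox{s.t.}\quad z_\C=1,\qquad y_j\ge\mu_{ji}z_i/\alpha_i\quad((j,i)\in\G),\qquad y,z\ge0 .
\]
The strict complementarity theorem \cite{gt} states that a solvable LP and its dual have optimal solutions in which, for each inequality, exactly one of its slack and its multiplier is positive. So there are optimal $\eta^\circ$ and $(y,z)$ such that $\eta^\circ$ has positive slack exactly outside the nonempty set $Z=\{i:z_i>0\}$. By optimality $y_\S=\mu^*$ and $y_j=\max_{i\in\C(j)}\mu_{ji}z_i/\alpha_i$, so $y_j>0$ exactly on $\S(Z)$. Every allocation satisfies
\[
\sum_iz_iv_i(\eta)=\sum_j\sum_{i\in\C(j)}\eta_{ji}\,\frac{\mu_{ji}z_i}{\alpha_i}\le\sum_jy_j=\mu^* .
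\]
If $v_i(\eta)\ge\mu^*$ for all $i\in Z$, equality must hold. In that case
\begin{equation}
\label{eqn.tight}
\begin{array}{l}
\mbox{$v_i(\eta)=\mu^*$ on $Z$, the servers of $\S(Z)$ have no idle time, and}\\[2pt]
\mbox{they use only arcs $(j,i)$ with $i\in Z$ and $\mu_{ji}=y_j\big/(z_i/\alpha_i)$.}
\end{array}
\end{equation}
Together with $\eta^\circ$, this shows that $Z=C_1$, that $(S_1,C_1)$ is cut off in every optimal solution graph, and that the LP of the subsystem has value $\mu^*$.

By (\ref{eqn.tight}), every optimal solution of the subsystem has no idle time and no slack, and its solution graph has product form rates, with $\beta_j=y_j$ and $w_i=z_i/\alpha_i$. Corollary \ref{cor.balanced} applies to this graph and to each of its components. If the graph contains a cycle, alternately add and subtract the same amount to the numbers $y_j\eta_{ji}$ around it, until one of them is zero. This preserves their sums $y_j$ and $z_iv_i(\eta)$ at the nodes, and hence optimality. Repeating, we obtain a forest.

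(iv) The allocation $\eta^\circ$ gives each type outside $C_1$ a speed above $\mu_1$, using only servers outside $S_1$. These servers have no compatible types in $C_1$. So the remaining system has no isolated nodes, its value satisfies $\mu_2>\mu_1$, and (iii) applies to it. The definition of the blocks involves no choices, so they are unique. By (\ref{eqn.tight}), keeping the speed $\mu_1$ on $C_1$ takes all the time of $S_1$; by induction the same holds for each later block, which proves that $\mu_\ell$ is maximal. Finally, the forests of different blocks operate separately, and the $\ell$th is stable for all $\lambda<\mu_\ell$.
\end{proof}

\begin{remark}
\label{rem.correction}
Parts (iii) and (iv) of Theorem 12 in \cite{nwz16} need two changes.

First, $C_1$ is defined there by the zero slacks of one basic optimal solution. Take three equally likely types. Let server 1 serve types 1 and 2 at rate 1, and let server 2 serve types 2 and 3 at rate 4. Then $\mu^*=3$, and $\eta_{11}=1$, $\eta_{22}=\frac14$, $\eta_{23}=\frac34$ is a basic optimal solution. Its zero slack types are 1 and 2, which form a connected subgraph with their servers. Yet server 2 also serves type 3, so the asserted separation fails. Our definition gives $C_1=\{1\}$. The two definitions agree whenever the optimal solution is unique.

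Second, the blocks are said there to have complete resource pooling, although the degenerate case (ii) is allowed for them. Change the rate of server 2 to 2. The three types now form one block, but $\rho(\{1\})=\rho(\C)$, so by Theorem \ref{thm.pooling}(iii) no choice of arcs pools it completely. Adding a fast server with a type of its own makes this the first block of a decomposition. In general, complete pooling can be asserted only for the components of a block.
\end{remark}

\begin{remark}
It is asked in \cite{nwz16} whether FCFS on the arcs of a non-basic optimal solution also pools the servers and has maximal throughput. If the solution graph is connected, then $C_1=\C$ by Theorem \ref{thm.optimal}(iii), and the same part shows that the answer is yes.
\end{remark}

\end{document}
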